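\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Concentration of Lipschitz Functions of Independent Sums without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talagrand's inequality controls convex Lipschitz functions of a sum of $n$ independent random vectors through the weak variance, and it can fail when convexity is dropped. We prove a version that holds for every Lipschitz function on every Banach space. It has one extra term, a Rademacher average of about $\sqrt n$ summands. We deduce that Talagrand's inequality holds for all Lipschitz functions on $L_q$ or on the Schatten class $S_q$ exactly when $2\le q<\infty$. We also determine, for every infinite dimensional Banach space, the optimal power of $n$ that must be added to the weak standard deviation: it is $1/(2p)$, where $p$ is the supremum of the Rademacher types of the space. The main tool is a stronger form of the convex distance inequality on the discrete cube, in which the coordinates are flipped independently.
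\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be independent random vectors in a Banach space $B$, and let $S=X_1+\dots+X_n$. The \emph{weak variance} of $S$ is
\[
v^2=\sup_{f\in B^*,\,\|f\|\le1}\ \sum_{i=1}^n{\rm Var}\,f(X_i)\,.
\]
It measures the fluctuation of $S$ in a single direction, and in high dimensions $v$ can be far smaller than the typical deviation $\Delta=\E\|S-\E S\|$. When the summands are Gaussian, every $1$-Lipschitz function $F:B\to\mathbb R$ satisfies $\|F(S)-\E F(S)\|_s\le Cv\sqrt s$ for all $s\ge1$.

For bounded summands, $\|X_i-\E X_i\|\le M$, the counterpart of this fact is \emph{Talagrand's inequality}. If $F$ is $1$-Lipschitz and convex, then
\begin{equation}\label{eq:tal}
\|F(S)-\E F(S)\|_s\le C\,\Theta_s\,,\qquad \Theta_s=\sqrt{s(v^2+M\Delta)}+Ms\,,\qquad s\ge1\,.
\end{equation}
For $F=\|\cdot-\E S\|$ this is due to \cite{Tal96}, with sharp constants in \cite{Bousquet02,KleinRio05}. For other convex functions it follows by symmetrization from \cite{Tal88}. See \cite{Ledoux01,BLM13} for its many uses in probability and statistics.

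Convexity cannot simply be removed from this theory. \cite{Tal88} already gave an example, and on $\{-1,1\}^n$ there are functions that are $1$-Lipschitz for the Euclidean metric and fluctuate on the scale $n^{1/4}$. This leaves two questions. How large can the fluctuations of a nonconvex Lipschitz function be in a given space? In which spaces does \eqref{eq:tal} survive?

We know of three bounds that apply to an arbitrary norm and an arbitrary $F$. The bounded differences inequality \citep{McDiarmid89} gives $M\sqrt{ns}$. Comparing $F(S)$ with $F(\E S)$ gives $\Delta+\Theta_s$. For a Rademacher sum, concentration in the Hamming distance gives the largest norm of a signed sum of about $\sqrt{ns}$ summands. All three can miss the truth by a power of $n$. For instance, let $S$ be a Rademacher sum in which each of $\sqrt n$ orthonormal vectors occurs $\sqrt n$ times. Each of these bounds is of order $\sqrt n$ at $s=1$, whereas we shall see that no $1$-Lipschitz function fluctuates by more than $Cv=Cn^{1/4}$.

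Finer results use additional structure. \cite{JS91,Meckes04} treat non-Euclidean norms under a convexity or quasiconvexity assumption. \cite{Houdre02,HMR08} study infinitely divisible vectors in finite dimensions, and \cite{BvH24} study particular nonconvex spectral statistics of sums of random matrices.

In this paper we bound the fluctuations of all Lipschitz functions on all Banach spaces. The bound answers the first question, at the level of the exponent of $n$, for every infinite dimensional space. It answers the second for the $L_q$ spaces and the Schatten classes.

\subsection{Motivating examples.}\label{sec:motivating}
Nonconvex Lipschitz functions arise whenever a minimum is taken over a nonconvex set. We give two instances.

\textit{Example 1. Minimum distance statistics.} Given an empirical measure $P_n$, a model $\{P_\theta\}$ and a class $\mathcal F$ of test functions, consider
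\[
\inf_\theta\,\sup_{f\in\mathcal F}|P_nf-P_\theta f|\,.
\]
This is the criterion of minimum distance estimation \citep{Yatracos85}. For fixed $\theta$, the supremum is covered by \eqref{eq:tal}. The infimum is the distance from $P_n$ to the model. It is still $1$-Lipschitz, but it is in general not convex unless the model is. The same problem occurs for the $L_q$ distance from a kernel density estimator to a parametric family.

\textit{Example 2. Min--max problems with random data.} Let $A$ be a random matrix with independent entries, let $U,W$ be sets of unit vectors, and consider
\[
\min_{u\in U}\,\max_{w\in W}\ \{\langle w,Au\rangle+\psi(u,w)\}\,.
\]
If the entries are standard Gaussian, as in \cite{Gordon85}, the fluctuations are of order at most one for any $U$, $W$ and $\psi$. If the entries are random signs, convex concentration does not apply, because a minimum of convex functions of $A$ need not be convex.

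\subsection{Overview of results.}
In Section~\ref{sec:general} we prove that a function of independent inputs is concentrated as soon as it is stable under a \emph{random} sparse replacement of its inputs. For sums this yields Theorem~\ref{thm:general}, which assumes no boundedness. If the summands are bounded and take values in a set $K$, it gives, for every $1$-Lipschitz $F$,
\[
\|F(S)-\E F(S)\|_s\le C\left[\Theta_s+\mathcal R_K\big(\lceil\sqrt{ns}\,\rceil\big)\right].
\]
Here $\mathcal R_K(k)$ is the largest Rademacher average of $k$ points of $K$, and $C$ is universal.

In Section~\ref{sec:Lq} we show that \eqref{eq:tal} holds for all Lipschitz functions on $L_q$ or $S_q$ if and only if $2\le q<\infty$ (Theorem~\ref{thm:Lq}). In particular, it holds in every Hilbert space.

In Section~\ref{sec:type} we consider an arbitrary infinite dimensional space $B$. We show that the infimum of the exponents $\alpha$ for which
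\[
\E|F(S)-\E F(S)|\le C(v+Mn^\alpha)
\]
always holds is $1/(2p_B)$, where $p_B$ is the supremum of the types of $B$ (Theorem~\ref{thm:type}). Optimality is meant in this worst-case sense. For an individual distribution, such as a Gaussian one, the extra term may be unnecessary.

In Section~\ref{sec:applications} we return to the two examples. Lipschitz functions of an empirical process over a Vapnik--Chervonenkis class of dimension $V$ obey Bernstein's inequality up to an additive term $V\log n$. Min--max values obey the Gaussian bound when the vectors in $U$ are spread out.

\paragraph{Notation.}
$\|\cdot\|$ is the norm of $B$, and $|\cdot|$ is the Euclidean norm.\\
For a real random variable $Y$, $\|Y\|_s=(\E|Y|^s)^{1/s}$. Thus $\P(|Y|>e\|Y\|_s)\le e^{-s}$.\\
$\eps_1,\eps_2,\dots$ are independent uniform signs, independent of everything else.\\
Given $\lambda\in[0,1]^n$, $\delta_1,\dots,\delta_n$ are independent Bernoulli variables with means $\lambda_1,\dots,\lambda_n$.\\
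$c$ and $C$ are positive universal constants, and $C_q$ depends only on $q$.\\
$B$ is taken to be separable, which serves only to ensure measurability.

\section{A general upper bound}\label{sec:general}
The argument has three steps: an inequality on the discrete cube, its transfer to arbitrary product spaces, and an estimate for a randomly selected part of a sum. The proofs are in Appendix~\ref{app:general}.

\subsection{Independent flips on the cube.}
Give $\{-1,1\}^n$ the uniform measure. For a point $x$ and $\lambda\in[0,1]^n$, let $x^\lambda$ be the random point obtained by reversing those coordinates of $x$ for which $\delta_i=1$.

\begin{definition}
For $g:\{-1,1\}^n\to[0,\infty)$, let
\[
g^*(x)=\max_{\lambda\in[0,1]^n}e^{-|\lambda|^2/2}\,\E\,g(x^\lambda)\,.
\]
\end{definition}

\begin{theorem}\label{thm:flip}
If $g\ge0$ is not identically zero, then $\E\,[1/g^*(\eps)]\le 1/\E\,g(\eps)$.
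\end{theorem}

Take $g=\mathbf 1_A$. The theorem says that from most points $x$ one can reach $A$, with non-negligible probability, by flipping the coordinates independently with a probability vector $\lambda=\lambda(x)$ of bounded Euclidean length.

\begin{remark}
The convex distance inequality of \cite{Tal88,Tal95} also provides a random set of flips that leads from $x$ to $A$, but it controls only the marginal probabilities of the flips. Theorem~\ref{thm:flip} implies that inequality on the cube, up to the constant in the exponent. Indeed, let $\nu_i$ be the probability of the $i$th flip conditioned on $x^\lambda\in A$. Superadditivity of relative entropy and Pinsker's inequality give
\[
\tfrac12|\lambda|^2-\log\P(x^\lambda\in A)\ \ge\ \tfrac12|\lambda|^2+2|\nu-\lambda|^2\ \ge\ \tfrac25|\nu|^2\,,
\]
and $|\nu|$ is at least the convex distance from $x$ to $A$.

Our proof follows Talagrand's induction on the coordinates, in a functional form like that of \cite{Maurey91}. The difference is that we apply the induction hypothesis to a mixture of the two sections of $g$, rather than to each section separately. This is what keeps the flips independent.
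\end{remark}

\begin{remark}
In the coupling proof of \cite{Marton96}, each flip probability depends on the earlier flips, so the resulting perturbation of a sum is a martingale plus a drift. In a general Banach space, martingales are not controlled by Rademacher averages: there are spaces of type $2$ with no nontrivial martingale type \citep{James78,Pisier75}. Independence of the flips is the reason that Theorem~\ref{thm:type} below needs only Rademacher type.
\end{remark}

\begin{corollary}\label{cor:stable}
Let $g:\{-1,1\}^n\to\mathbb R$ have median $m$, and let $s>0$, $t\ge0$. Suppose that
\[
\P\big(g(x^\lambda)>g(x)+t\big)\le e^{-s/2}\qquad\text{for all $x$ and all $\lambda$ with $|\lambda|^2\le s$.}
\]
Then $\P(|g(\eps)-m|>t)\le4e^{-s/2}$.
\end{corollary}

The hypothesis is one-sided, while the conclusion is two-sided.

\subsection{Stability under random replacement.}
Now let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates in arbitrary measurable spaces, and let $\xi'$ be an independent copy. Given two points $x,x'$ of the product space, let $x^\lambda$ have $i$th coordinate $x_i'$ if $\delta_i=1$ and $x_i$ otherwise.

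\begin{proposition}\label{pro:replace}
Let $H(\xi)$ be integrable and let $s\ge1$. Let $\Psi(x,x')\ge0$ be a measurable function that is unchanged when any $x_i$ is exchanged with $x_i'$. Suppose that for all $x,x'$, all integers $k\ge1$ and all $\lambda$ with $|\lambda|\le k\sqrt s$,
\begin{equation}\label{eq:stable}
\P\big(H(x^\lambda)>H(x)+k\Psi(x,x')\big)\le e^{-k^2s/2}\,.
\end{equation}
Then $\|H(\xi)-\E H(\xi)\|_s\le16\,\|\Psi(\xi,\xi')\|_s$.
\end{proposition}

Typical bounded differences inequalities \citep{Warnke16} weaken the Lipschitz condition by restricting the point at which it is imposed. Condition \eqref{eq:stable} instead restricts the perturbation. Many inputs change at once, and their effects are allowed to cancel.

\subsection{A general upper bound.}
\begin{definition}
For $a=(a_1,\dots,a_n)\in B^n$ and $s\ge1$, let
\[
\sigma(a)=\sup_{|c|\le1}\Big\|\sum_ic_ia_i\Big\|=\sup_{\|f\|\le1}\Big(\sum_if(a_i)^2\Big)^{1/2},\qquad
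R_s(a)=\sup_{\lambda\in[0,1]^n,\ |\lambda|^2\le s}\E\Big\|\sum_i\eps_i\delta_ia_i\Big\|\,.
\]
\end{definition}

Both are seminorms in $a$, and neither changes if some $a_i$ is replaced by $-a_i$.

\begin{theorem}\label{thm:general}
Let $X_1,\dots,X_n$ be independent and integrable, let $X'$ be an independent copy of $X$, and put $Z_i=(X_i-X_i')/2$. For every $1$-Lipschitz $F:B\to\mathbb R$ and every $s\ge1$,
\begin{equation}\label{eq:general}
\|F(S)-\E F(S)\|_s\le64\,\big\|\sqrt s\,\sigma(Z)+R_s(Z)\big\|_s\,.
\end{equation}
\end{theorem}

The first term in \eqref{eq:general} is the one that appears for convex functions. The second is the price of nonconvexity. It involves only a small part of the sum, since the expected number of selected indices is $\sum_i\lambda_i\le\sqrt{ns}$. To make this explicit, for $K\subseteq B$ and $k\in\mathbb N$ put
\[
\mathcal R_K(k)=\sup_{a_1,\dots,a_k\in K}\E\Big\|\sum_{j=1}^k\eps_ja_j\Big\|\,.
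\]

\begin{corollary}\label{cor:bounded}
Suppose that $X_i\in K$ and $\|X_i-\E X_i\|\le M$ almost surely. Then
\begin{equation}\label{eq:sigma}
\E\,\sigma(Z)\le\sqrt{v^2+16M\Delta}\,,\qquad\sqrt s\,\|\sigma(Z)\|_s\le6\,\Theta_s\,,
\end{equation}
and for every $1$-Lipschitz $F$ and every $s\ge1$,
\[
\|F(S)-\E F(S)\|_s\le C\left[\Theta_s+\mathcal R_K\big(\lceil\sqrt{ns}\,\rceil\big)\right].
\]
\end{corollary}

In the example from the introduction, $\sigma(Z)\le n^{1/4}$ and $R_1(Z)\le n^{1/4}$, so \eqref{eq:general} gives the order $n^{1/4}$ claimed there.

\section{$L_q$ spaces: the range of Talagrand's inequality}\label{sec:Lq}
In this section $B$ is $\ell_q$, $L_q[0,1]$ or the Schatten class $S_q$.

\begin{theorem}\label{thm:Lq}
1. If $2\le q<\infty$ and $\|X_i-\E X_i\|\le M$, then for every $1$-Lipschitz $F$ and every $s\ge1$,
\[
\|F(S)-\E F(S)\|_s\le C_q\left[\sqrt{s(v^2+M\Delta)}+Ms\right].
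\]
2. If $1\le q<2$ or $q=\infty$, this inequality fails for every choice of the constant, already for Rademacher sums and $s=1$.
\end{theorem}

\begin{remark}
Part 1 does not conflict with Talagrand's example. For a uniform point of the cube in $\ell_2$ we have $v=M=1$ and $\Delta=\sqrt n$, so the term $\sqrt{M\Delta}$ equals $n^{1/4}$. For $2\le q<\infty$, this term, which is already present in the convex theory, absorbs the whole effect of nonconvexity.
\end{remark}

Part 2 rests on the following construction, which we use again in the next section. We say that $B$ \emph{contains $\ell_q^N$ uniformly} if for every $N$ there is a linear map $J:\ell_q^N\to B$ with $\|w\|\le\|Jw\|\le2\|w\|$.

\begin{proposition}\label{pro:lower}
Let $1\le q\le2$ and suppose that $B$ contains $\ell_q^N$ uniformly. Let $1\le s\le n/64$ and $k=\lceil\sqrt{ns}\,\rceil$. There are $a_1,\dots,a_n\in B$ with $\|a_i\|\le2$ and $\sigma(a)\le2k^{1/q-1/2}$, and a $1$-Lipschitz function $F$, such that $S=\sum_i\eps_ia_i$ satisfies
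\[
\|F(S)-\E F(S)\|_s\ge c\,k^{1/q}\,.
\]
\end{proposition}

In $\ell_q$ these vectors have $R_s(a)\le Ck^{1/q}$, by \eqref{eq:Rtype} below, while $\sqrt s\,\sigma(a)\le2(s/n)^{1/4}k^{1/q}$. Thus Theorem~\ref{thm:general} is attained up to a constant for all $1\le s\le n/64$, and it is the second term of \eqref{eq:general} that determines the order. Both results are proved in Appendix~\ref{app:special}.

\section{General spaces: optimal dependence on $n$}\label{sec:type}
Recall that $B$ has \emph{type} $p\in[1,2]$ with constant $T\ge1$ if
\[
\E\Big\|\sum_i\eps_ia_i\Big\|\le T\Big(\sum_i\|a_i\|^p\Big)^{1/p}
\]
for all finite sequences in $B$. Let $p_B$ be the supremum of the types of $B$. By Jensen's inequality and the Cauchy--Schwarz inequality, type $p$ implies
\begin{equation}\label{eq:Rtype}
R_s(a)\le T\sup_{|\lambda|^2\le s}\Big(\sum_i\lambda_i\|a_i\|^p\Big)^{1/p}\le T\Big(s\sum_i\|a_i\|^{2p}\Big)^{1/(2p)}.
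\end{equation}
This estimate can be inserted in Theorem~\ref{thm:general} whether or not the summands are bounded.

We call $\alpha$ \emph{admissible} for $B$ if there is a constant $D$ such that
\begin{equation}\label{eq:admissible}
\E|F(S)-\E F(S)|\le D\,(v+Mn^\alpha)
\end{equation}
for all $n$, all independent $X_i$ with $\|X_i-\E X_i\|\le M$, and all $1$-Lipschitz $F$. The bounded differences inequality shows that $1/2$ is always admissible.

\begin{theorem}\label{thm:type}
1. If $B$ has type $p$ with constant $T$ and $\|X_i-\E X_i\|\le M$, then for every $1$-Lipschitz $F$ and every $s\ge1$,
\[
\|F(S)-\E F(S)\|_s\le C\left[\sqrt s\,\big(v+TMn^{1/(2p)}\big)+Ms\right].
\]
2. If $B$ is infinite dimensional, the infimum of its admissible exponents is $1/(2p_B)$. The infimum is attained if $B$ has type $p_B$.
\end{theorem}

So the exponent $1/2$ can be improved exactly in the spaces of nontrivial type, and no infinite dimensional space admits an exponent below $1/4$. The value $1/4$ is attained in every space of type $2$, including those that are not reflexive.

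\section{Empirical processes and random matrices}\label{sec:applications}
We now treat the examples of Section~\ref{sec:motivating}.

\subsection{Classes with small covering numbers.}
Let $\mathcal F$ be a countable class of measurable functions with values in $[-1,1]$, and let $\xi_1,\dots,\xi_n$ be independent. Regard $S=(\sum_if(\xi_i))_{f\in\mathcal F}$ as a vector in $\ell_\infty(\mathcal F)$, so that $v^2=\sup_{f\in\mathcal F}\sum_i{\rm Var}\,f(\xi_i)$. Suppose that for any $2n$ points there are at most $N$ members of $\mathcal F$ such that every $f\in\mathcal F$ is within $1/n$ of one of them at all these points.

\begin{proposition}\label{pro:vc}
If $F$ is $1$-Lipschitz on $\ell_\infty(\mathcal F)$ and $F(S)$ is a measurable function of $\xi$, then for all $s\ge1$,
\[
\|F(S)-\E F(S)\|_s\le C\left[v\sqrt s+s+\log(2N)\right].
\]
\end{proposition}

For a class of sets of Vapnik--Chervonenkis dimension $V\ge1$, Sauer's lemma gives $N\le(2n+1)^V$. The statistic in Example 1 then fluctuates by at most $C(v+V\log(2n))/n$, whatever the model. In comparison, the supremum of the empirical process itself can be as large as $v\sqrt V/n$.

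\begin{remark}
A term of order $V$ is necessary. Let $V\ge4$ and $n=V^2$. Let $\xi_i$ be $i$ or $0$ with equal probabilities, and let $\mathcal F$ consist of the indicators of the subsets of $\{1,\dots,n\}$ with at most $V$ elements. Then $v=\sqrt V/2$. The events that at most $n/2$, and at least $n/2+V$, of the $\xi_i$ are nonzero both have probability at least $c$. The values of $S$ on these two events are at distance at least $V$. The distance to the first set of values therefore fluctuates on the scale $V$.
\end{remark}

\subsection{Minima over arbitrary sets.}
Because \eqref{eq:stable} is one-sided, taking a minimum costs nothing.

\begin{proposition}\label{pro:min}
Let $A$ be an $m\times d$ matrix with independent entries in $[-1,1]$. Let $U$ be a finite subset of the Euclidean unit ball of $\mathbb R^d$, and let $\kappa=\max_{u\in U}(\sum_ju_j^4)^{1/4}$. For each $u\in U$ let $g_u:\mathbb R^m\to\mathbb R$ be $1$-Lipschitz for the Euclidean norm. Then $H=\min_{u\in U}g_u(Au)$ satisfies, for all $s\ge1$,
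\[
\|H-\E H\|_s\le64\left[\sqrt s+\kappa\,(ms)^{1/4}\right].
\]
\end{proposition}

The bound does not depend on the cardinality of $U$. Example 2 is the case $g_u(y)=\max_w\{\langle w,y\rangle+\psi(u,w)\}$. If $U\subseteq\{\pm d^{-1/2}\}^d$ and $m\le Cd$, then $\kappa\,m^{1/4}$ is bounded, and we recover the Gaussian bound $C\sqrt s$ for all bounded entry distributions.

\begin{remark}
The term $\kappa\,m^{1/4}$ is necessary. Take sign entries and $U=\{u\}$ with $u=d^{-1/2}(1,\dots,1)$. Suppose that the entries of $A$ have sum at most $0$ and those of $A'$ have sum at least $\sqrt{md}$. Both events have probability at least $c$. The vector $w=\sqrt d\,(A'-A)u$ has integer coordinates, so $|w|^2\ge\sum_iw_i\ge\sqrt{md}$. Hence $|A'u-Au|\ge(m/d)^{1/4}=\kappa\,m^{1/4}$, and a distance function again gives the lower bound.
\end{remark}

\appendix
\section{Background on sums of independent vectors}\label{app:background}
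Besides \eqref{eq:tal} for $F=\|\cdot-\E S\|$, we use the following published results.

\begin{enumerate}
\item[(A1)] \emph{Convex concentration} \citep[Theorem 6.10]{BLM13}. If $Y$ is a convex $L$-Lipschitz function of independent $[0,1]$-valued variables, then $\P(Y>\E Y+Lt)\le e^{-t^2/2}$ for $t>0$.

\item[(A2)] \emph{Symmetrization, contraction and Kahane's inequality} \citep[Chapters 4 and 6]{LT91}. For independent $W_i$, we have $\E\|\sum(W_i-\E W_i)\|\le2\,\E\|\sum\eps_iW_i\|$. If the $W_i$ are centered, then $\E\|\sum\eps_iW_i\|\le2\,\E\|\sum W_i\|$. If $\phi$ is $L$-Lipschitz with $\phi(0)=0$ and $I\subset\mathbb R^n$ is bounded, then
\[
\E\sup_{t\in I}\Big|\sum\eps_i\phi(t_i)\Big|\le2L\,\E\sup_{t\in I}\Big|\sum\eps_it_i\Big|\,.
\]
Finally, $(\E\|\sum\eps_ia_i\|^q)^{1/q}\le C_q\E\|\sum\eps_ia_i\|$.

\item[(A3)] \emph{Self-bounding functions} \citep[Theorem 6.12]{BLM13}. Let $Y=\sup_t\sum_ih_{i,t}(\xi_i)$, where the $\xi_i$ are independent, $t$ ranges over a countable set, and $0\le h_{i,t}\le1$. Then $Y$ is self-bounding, and $\E e^Y\le e^{(e-1)\E Y}$.

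\item[(A4)] \emph{Rosenthal's inequality} \citep{Rosenthal70,JX08}. Let $2\le q<\infty$, and let $W_i$ be independent and centered in $\ell_q$, $L_q$ or $S_q$. Writing $\|\cdot\|_{(r)}$ for the norm with exponent $r$,
\[
\E\Big\|\sum W_i\Big\|\le C_q\max\Big\{\Big\|\sum\E W_i^*W_i\Big\|_{(q/2)}^{1/2},\ \Big\|\sum\E W_iW_i^*\Big\|_{(q/2)}^{1/2},\ \Big(\sum\E\|W_i\|^q\Big)^{1/q}\Big\}.
\]
These spaces also satisfy Clarkson's inequality $2\|a\|^q+2\|b\|^q\le\|a+b\|^q+\|a-b\|^q$ \citep[for $S_q$ see][]{McCarthy67}.

\item[(A5)] \emph{Maximal inequalities} \citep[Section 2.5]{BLM13}. Let $L=\log(2N)$. Suppose that each of $Y_1,\dots,Y_N$ is a sum of independent centered variables bounded by $1$, with total variance at most $w$. Then $\E\max_j|Y_j|\le\sqrt{2wL}+L$. If the $Y_j$ are Rademacher sums, the last term can be omitted.

\item[(A6)] \emph{The Maurey--Pisier theorem} \citep{MP76}. Every infinite dimensional Banach space $B$ contains $\ell_{p_B}^N$ uniformly.
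\end{enumerate}

\section{Proofs for the general bound}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
First let $n=1$. By symmetry and homogeneity we may assume that $g(\pm1)=1\pm r$ with $r\in[0,1]$. The choice $\lambda=0$ gives $g^*(1)\ge1+r$, so it suffices to show that
\begin{equation}\label{eq:onedim}
\frac1{g^*(-1)}\le2-\frac1{1+r}=\frac{1+2r}{1+r}\,.
\end{equation}
If $r\ge1/2$, the choice $\lambda=1$ gives $g^*(-1)\ge e^{-1/2}(1+r)$, and \eqref{eq:onedim} follows from $e^{1/2}<2\le1+2r$. If $r\le1/2$, the choice $\lambda=2r$ gives $g^*(-1)\ge e^{-2r^2}(1-r+4r^2)$, and \eqref{eq:onedim} follows from
\[
(1-r+4r^2)\,\frac{1+2r}{1+r}=1+2r^2+\frac{6r^3}{1+r}\ \ge\ 1+2r^2+4r^4\ \ge\ e^{2r^2}.
\]

Now assume the result in dimension $n-1$. Write $x=(y,b)$ with $b\in\{-1,1\}$, and let $h(b)=\E_y\,g(y,b)$. For each $b$ choose $\eta=\eta(b)\in[0,1]$ that attains
\[
h^*(b)=e^{-\eta^2/2}\big[(1-\eta)h(b)+\eta h(-b)\big]>0\,,
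\]
and define
\[
g_b(y)=(1-\eta)\,g(y,b)+\eta\,g(y,-b)\,.
\]
For $\lambda'\in[0,1]^{n-1}$ and $\lambda=(\lambda',\eta)$, averaging over the last flip gives $\E\,g(x^\lambda)=\E\,g_b(y^{\lambda'})$. Therefore $g^*(y,b)\ge e^{-\eta^2/2}g_b^*(y)$. Since $\eta$ does not depend on $y$, the induction hypothesis applies to $g_b$ and yields
\[
\E_y\frac1{g^*(y,b)}\le\frac{e^{\eta^2/2}}{\E_y\,g_b(y)}=\frac1{h^*(b)}\,.
\]
Average over $b$ and apply the case $n=1$ to $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Fix $r\in\mathbb R$ and let $A=\{g>r+t\}$. Suppose that $g(x)\le r$. For each $\lambda$, either $|\lambda|^2>s$ or $\P(x^\lambda\in A)\le e^{-s/2}$. Hence $\mathbf 1_A^*(x)\le e^{-s/2}$. Theorem~\ref{thm:flip} now gives
\[
\P(g\le r)\,\P(g>r+t)\le e^{-s/2},
\]
which is also true if $A$ is empty. Taking $r=m$ bounds $\P(g>m+t)$ by $2e^{-s/2}$. Letting $r\uparrow m-t$ gives the same bound for $\P(g<m-t)$.
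\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:replace}]
Fix $x,x'$. For $b\in\{-1,1\}^n$, let $x(b)$ have $i$th coordinate $x_i$ if $b_i=1$ and $x_i'$ otherwise. Put $g(b)=H(x(b))$, and let $m$ be a median of $g$.

Every pair $(x(b),x(-b))$ has the same value $\Psi=\Psi(x,x')$. Applying \eqref{eq:stable} to these pairs shows that $g$ satisfies the hypothesis of Corollary~\ref{cor:stable} with $k^2s$ and $k\Psi$ in place of $s$ and $t$. Thus $\P(|g(\eps)-m|>k\Psi)\le4e^{-k^2s/2}$ for all $k\ge1$. Since $\sum_{k\ge1}(k+1)e^{-k^2/2}<1.7$ and $s\ge1$,
\[
\E|g(\eps)-m|^s\le\Psi^s\Big[1+4\sum_{k\ge1}\big((k+1)e^{-k^2/2}\big)^s\Big]\le\Psi^s\big[1+4\cdot1.7^s\big]\le(8\Psi)^s.
\]
It follows that $\E|g(\eps)-g(-\eps)|^s\le(16\Psi)^s$.

Now integrate over $(x,x')=(\xi,\xi')$. The pair $(\xi(\eps),\xi(-\eps))$ has the same law as $(\xi,\xi')$, so
\[
\|H(\xi)-H(\xi')\|_s\le16\,\|\Psi(\xi,\xi')\|_s\,.
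\]
By Jensen's inequality, the left side is at least $\|H(\xi)-\E H(\xi)\|_s$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $a\in B^n$, let $k\ge1$ be an integer, and let $|\lambda|\le k\sqrt s$. Then
\[
\P\Big(\Big\|\sum_i\delta_ia_i\Big\|>2k\big[\sqrt s\,\sigma(a)+R_s(a)\big]\Big)\le e^{-k^2s/2}.
\]
\end{lemma}

\begin{proof}
Give each index one of $k$ colors, uniformly and independently. The selected indices of any one color form an independent selection with means $\lambda/k$, and $|\lambda/k|^2\le s$. By the triangle inequality, $\E\|\sum\eps_i\delta_ia_i\|\le kR_s(a)$.

Let $Y=\|\sum\delta_ia_i\|$. By (A2),
\[
\E Y\le\Big\|\sum\lambda_ia_i\Big\|+2\,\E\Big\|\sum\eps_i\delta_ia_i\Big\|\le k\sqrt s\,\sigma(a)+2kR_s(a)\,.
\]
As a function of $\delta$, $Y$ is convex and $\sigma(a)$-Lipschitz. Apply (A1) with $t=k\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
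Let $H(x)=F(\sum_ix_i)$ and $z_i=(x_i-x_i')/2$. Then
\[
H(x^\lambda)-H(x)\le2\,\Big\|\sum_i\delta_iz_i\Big\|\,.
\]
By Lemma~\ref{lem:select}, condition \eqref{eq:stable} holds with $\Psi(x,x')=4[\sqrt s\,\sigma(z)+R_s(z)]$. Exchanging $x_i$ and $x_i'$ only reverses the sign of $z_i$, which does not change $\Psi$. Now apply Proposition~\ref{pro:replace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The estimates \eqref{eq:sigma} are standard, and we include the argument. Let $W_i=X_i-\E X_i$ and $Y=\sigma(W)^2=\sup_f\sum_if(W_i)^2$. Since $\sigma$ is a seminorm, $\|\sigma(Z)\|_s\le\|\sigma(W)\|_s$ for $s\ge1$. The function $t^2$ is $2M$-Lipschitz on $[-M,M]$, so (A2) gives
\[
\E Y\le v^2+2\,\E\sup_f\Big|\sum_i\eps_if(W_i)^2\Big|\le v^2+8M\,\E\Big\|\sum_i\eps_iW_i\Big\|\le v^2+16M\Delta\,.
\]
This proves the first inequality in \eqref{eq:sigma}. By (A3) applied to $Y/M^2$, we have $\P(Y>2\E Y+uM^2)\le e^{-u}$ for $u\ge0$. Hence $\|Y\|_s\le2\E Y+M^2s$, and
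\[
\sqrt s\,\|\sigma(W)\|_s\le\sqrt{s\|Y\|_s}\le6\,\Theta_s\,.
\]

Next let $k=\lceil\sqrt{ns}\,\rceil$. The function $\mathcal R_K$ is nondecreasing and subadditive, so $\mathcal R_K(j)\le(1+j/k)\mathcal R_K(k)$ for all $j$. If $|\lambda|^2\le s$, then $\E\sum_i\delta_i\le k$. Therefore $R_s(a)\le2\mathcal R_K(k)$ whenever all $a_i$ lie in $K$. Since $R_s$ is a seminorm, $R_s(Z)\le2\mathcal R_K(k)$ as well. Insert these bounds in \eqref{eq:general}.
\end{proof}

\section{Proofs for particular spaces}\label{app:special}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
We use three-valued variables of the kind introduced by \cite{Rosenthal70}. On a finite probability space, let $\eta_1,\dots,\eta_n$ be independent, with $\P(\eta_i=1)=\P(\eta_i=-1)=1/(2k)$ and $\eta_i=0$ otherwise. The space $L_q$ over this probability space is isometric to some $\ell_q^N$. Put $b_i=k^{1/q}\eta_i$. Then $\|b_i\|_q=1$, and since $q\le2$,
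\[
\Big\|\sum_ic_ib_i\Big\|_q\le\Big\|\sum_ic_ib_i\Big\|_2=k^{1/q-1/2}|c|\,.
\]
So the vectors $a_i=Jb_i$ satisfy the stated bounds.

Let $z\in\{-1,0,1\}^n$ have at least $k$ nonzero coordinates. By symmetry and Jensen's inequality, we may discard all but $k$ of them to get
\[
\Big\|\sum_iz_ib_i\Big\|_q^q\ge k\,\E|\eta_1+\dots+\eta_k|^q\ge k\,(1-1/k)^{k-1}\ge k/e\,.
\]
The middle inequality keeps only the event that exactly one $\eta_i$ is nonzero.

Now consider the subsets $A_0=\{x:\sum_ix_i\le0\}$ and $A_1=\{x:\sum_ix_i\ge2k\}$ of the cube. We have $\P(A_0)\ge1/2$. Since $2k\le4\sqrt{ns}\le n/2$, the usual lower bound for binomial tails, obtained from Stirling's formula, gives $\P(A_1)\ge e^{-Cs}$. A point of $A_0$ and a point of $A_1$ differ in at least $k$ coordinates.

Let $F$ be the distance in $B$ to the set $\{\sum_ix_ia_i:x\in A_0\}$. Then $F(S)=0$ on $A_0$, and $F(S)\ge2(k/e)^{1/q}$ on $A_1$. On at least one of these two events, $|F(S)-\E F(S)|\ge(k/e)^{1/q}$ throughout. Taking the $L_s$ norm proves the claim.
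\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
\textit{Part 1.} Let $\|a_i\|\le M$ and $|\lambda|^2\le s$, and put $\rho=(\E\|\sum\eps_ia_i\|^q)^{1/q}$. By Jensen's inequality and by repeated use of Clarkson's inequality, respectively,
\[
\Big\|\sum_ia_i^*a_i\Big\|_{(q/2)}\le\rho^2,\qquad\sum_i\|a_i\|^q\le\rho^q.
\]
We estimate the three terms of (A4) for $W_i=\eps_i\delta_ia_i$.

Let $\tau$ denote the sum, integral or trace. Let $h\ge0$ have norm at most one for the exponent conjugate to $q/2$, and put $\beta_i=\tau(h\,a_i^*a_i)$. Then $0\le\beta_i\le M^2$ and $\sum_i\beta_i\le\rho^2$, so
\[
\sum_i\lambda_i\beta_i\le\sqrt s\,\Big(\sum_i\beta_i^2\Big)^{1/2}\le\sqrt s\,M\rho\,.
\]
Taking the supremum over $h$ gives $\|\sum\lambda_ia_i^*a_i\|_{(q/2)}\le\sqrt s\,M\rho$. The same bound holds for $\sum\lambda_ia_ia_i^*$. For the third term,
\[
\sum_i\lambda_i\|a_i\|^q\le\sqrt s\,\Big(M^q\sum_i\|a_i\|^q\Big)^{1/2}\le\sqrt s\,(M\rho)^{q/2}.
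\]
By (A4) and Kahane's inequality, we conclude that
\begin{equation}\label{eq:RLq}
R_s(a)\le C_q\,s^{1/4}\Big(M\,\E\Big\|\sum_i\eps_ia_i\Big\|\Big)^{1/2}.
\end{equation}

Apply \eqref{eq:RLq} to $a=Z$, which satisfies $\|Z_i\|\le M$, and let $Y=\E_\eps\|\sum\eps_iZ_i\|$. The $Z_i$ are independent and symmetric, so Jensen's inequality and \eqref{eq:tal} for the norm give
\[
\|Y\|_s\le\Big\|\,\big\|\textstyle\sum_iZ_i\big\|\,\Big\|_s\le\big\|\,\|S-\E S\|\,\big\|_s\le\Delta+C\Theta_s\,.
\]
Consequently
\[
\|R_s(Z)\|_s\le C_q\,s^{1/4}\big(\sqrt{M\Delta}+\sqrt{M\Theta_s}\big)\le C_q\Theta_s\,,
\]
where the last step uses $Ms\le\Theta_s$. Combine this with \eqref{eq:general} and \eqref{eq:sigma}.

\textit{Part 2.} If $q<2$, each of the three spaces contains every $\ell_q^N$ isometrically. Apply Proposition~\ref{pro:lower} with $s=1$ and $n=k^2$. Here $M=2$, $v=\sigma(a)\le2k^{1/q-1/2}$, and $\Delta\le\sqrt n\,\sigma(a)\le2k^{1/q+1/2}$. Thus
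\[
\Theta_1\le C\,k^{1/(2q)+1/4}=o(k^{1/q})\qquad\text{as }k\to\infty,
\]
whereas $\E|F(S)-\E F(S)|\ge ck^{1/q}$. If $q=\infty$, the space contains every $\ell_1^N$ isometrically, so the example for $q=1$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
After translating $F$, we may assume that the $X_i$ are centered. Let $K$ be the ball of radius $M$. Type $p$ gives
\[
\mathcal R_K\big(\lceil\sqrt{ns}\,\rceil\big)\le2TM(ns)^{1/(2p)},\qquad\Delta\le2TMn^{1/p}.
\]
Part 1 now follows from Corollary~\ref{cor:bounded}. Taking $s=1$ shows that $1/(2p)$ is admissible whenever $B$ has type $p$.

Conversely, let $\alpha$ be admissible and put $q=p_B$. By (A6), Proposition~\ref{pro:lower} applies to $B$. With $s=1$ and $n=k^2$, inequality \eqref{eq:admissible} becomes
\[
c\,k^{1/q}\le2D\big(k^{1/q-1/2}+k^{2\alpha}\big)\qquad\text{for all }k\ge8\,.
\]
Letting $k\to\infty$ gives $\alpha\ge1/(2q)$.
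\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:vc}]
Since $\mathcal F$ is countable, all quantities in Appendix~\ref{app:general} are measurable functions of $(\xi,\xi')$, and the proofs there apply with $M=2$. Put $L=\log(2N)$ and $Z_i(f)=(f(\xi_i)-f(\xi_i'))/2\in[-1,1]$.

Condition on $\xi$ and $\xi'$. In any sum $\sum_ic_iZ_i(f)$ with $|c_i|\le1$, replacing $f$ by one of the $N$ approximating functions changes the value by at most $1$. If $|\lambda|^2\le s$, then
\[
\sum_i\lambda_iZ_i(f)^2\le\sqrt s\,\Big(\sum_iZ_i(f)^4\Big)^{1/2}\le\sqrt s\,\sigma(Z)\,.
\]
Hence (A5) gives
\[
R_s(Z)\le1+L+\big(2L\sqrt s\,\sigma(Z)\big)^{1/2}\le\sqrt s\,\sigma(Z)+CL\,.
\]
By \eqref{eq:general} and \eqref{eq:sigma}, $\|F(S)-\E F(S)\|_s\le C(\Theta_s+L)$.

It remains to bound $\Theta_s$. By (A5) and \eqref{eq:sigma},
\[
\Delta\le2\,\E\Big\|\sum_i\eps_iZ_i\Big\|\le2+2\sqrt{2L}\;\E\,\sigma(Z)\le2+2\sqrt{2L(v^2+32\Delta)}\,.
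\]
Solving for $\Delta$ gives $\Delta\le C(v\sqrt L+L)\le C(v^2+L)$. Therefore
\[
\Theta_s\le C\big(v\sqrt s+\sqrt{sL}+s\big)\le C\big(v\sqrt s+s+L\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:min}]
We apply Proposition~\ref{pro:replace} to the $md$ entries. Fix matrices $x,x'$ with entries in $[-1,1]$, let $z=(x-x')/2$, and let $u$ attain the minimum that defines $H(x)$. Then
\[
H(x^\lambda)-H(x)\le g_u(x^\lambda u)-g_u(xu)\le2\,\Big|\sum_{i,j}\delta_{ij}a_{ij}\Big|\,,\qquad a_{ij}=z_{ij}u_je_i\in\mathbb R^m.
\]
The vectors $a_{ij}$ do not depend on $\delta$. They satisfy
\[
\sigma(a)^2\le\sup_{|f|\le1}\sum_{i,j}f_i^2u_j^2\le1\,,\qquad R_s(a)^2\le\sup_{|\lambda|^2\le s}\sum_{i,j}\lambda_{ij}u_j^2\le\kappa^2\sqrt{ms}\,.
\]
By Lemma~\ref{lem:select}, condition \eqref{eq:stable} holds with the constant function $\Psi=4[\sqrt s+\kappa(ms)^{1/4}]$.
\end{proof}

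\begin{thebibliography}{99}\small
\bibitem[Boucheron et~al.(2013)]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Bousquet(2002)]{Bousquet02} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris}, 334:495--500, 2002.
\bibitem[Brailovskaya and van Handel(2024)]{BvH24} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.}, 34, 2024. arXiv:2201.05142.
\bibitem[Gordon(1985)]{Gordon85} Y.~Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50:265--289, 1985.
\bibitem[Houdr\'e(2002)]{Houdre02} C.~Houdr\'e. Remarks on deviation inequalities for functions of infinitely divisible random vectors. \emph{Ann. Probab.}, 30:1223--1237, 2002.
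\bibitem[Houdr\'e et~al.(2008)]{HMR08} C.~Houdr\'e, P.~Marchal and P.~Reynaud-Bouret. Concentration for norms of infinitely divisible vectors with independent components. \emph{Bernoulli}, 14:926--948, 2008.
\bibitem[James(1978)]{James78} R.~C. James. Nonreflexive spaces of type 2. \emph{Israel J. Math.}, 30:1--13, 1978.
\bibitem[Johnson and Schechtman(1991)]{JS91} W.~B. Johnson and G.~Schechtman. Remarks on Talagrand's deviation inequality for Rademacher functions. \emph{Lecture Notes in Math.}, 1470:72--77, 1991.
\bibitem[Junge and Xu(2008)]{JX08} M.~Junge and Q.~Xu. Noncommutative Burkholder/Rosenthal inequalities II: applications. \emph{Israel J. Math.}, 167:227--282, 2008.
\bibitem[Klein and Rio(2005)]{KleinRio05} T.~Klein and E.~Rio. Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.}, 33:1060--1077, 2005.
\bibitem[Ledoux(2001)]{Ledoux01} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
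\bibitem[Ledoux and Talagrand(1991)]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Marton(1996)]{Marton96} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 6:556--571, 1996.
\bibitem[Maurey(1991)]{Maurey91} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1:188--197, 1991.
\bibitem[Maurey and Pisier(1976)]{MP76} B.~Maurey and G.~Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.}, 58:45--90, 1976.
\bibitem[McCarthy(1967)]{McCarthy67} C.~A. McCarthy. $c_p$. \emph{Israel J. Math.}, 5:249--271, 1967.
\bibitem[McDiarmid(1989)]{McDiarmid89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.
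\bibitem[Meckes(2004)]{Meckes04} M.~W. Meckes. Concentration of norms and eigenvalues of random matrices. \emph{J. Funct. Anal.}, 211:508--524, 2004.
\bibitem[Pisier(1975)]{Pisier75} G.~Pisier. Martingales with values in uniformly convex spaces. \emph{Israel J. Math.}, 20:326--350, 1975.
\bibitem[Rosenthal(1970)]{Rosenthal70} H.~P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.}, 8:273--303, 1970.
\bibitem[Talagrand(1988)]{Tal88} M.~Talagrand. An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities. \emph{Proc. Amer. Math. Soc.}, 104:905--909, 1988.
\bibitem[Talagrand(1995)]{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.
\bibitem[Talagrand(1996)]{Tal96} M.~Talagrand. New concentration inequalities in product spaces. \emph{Invent. Math.}, 126:505--563, 1996.
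\bibitem[Warnke(2016)]{Warnke16} L.~Warnke. On the method of typical bounded differences. \emph{Combin. Probab. Comput.}, 25:269--299, 2016.
\bibitem[Yatracos(1985)]{Yatracos85} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774, 1985.
\end{thebibliography}
\end{document}
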